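\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Dichotomy for Distributed Multilevel Diversity Coding: Superposition or Uncomputability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed multilevel diversity coding, $K$ encoders separately compress correlated sources with $K$ layers each, and any $\alpha$ encoder outputs must determine the first $\alpha$ layers of the corresponding sources. Superposition of Slepian-Wolf codes is known to be optimal for $K\le 3$. We show that the problem has no computable solution for any larger $K$. Already with four encoders, no algorithm can approximate the minimum sum rate of a given finite source to within one nat. We also determine, for every $K$, which sets of nonempty layers are tractable. If this set is contained in $\{1,\alpha\}$ for some $\alpha$, or in $\{1,2,K\}$, then superposition achieves the entire admissible rate region. In every other case the region is not computable.
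\end{abstract}

\section{Introduction}

Suppose that $K$ sensors observe correlated data and report separately to a fusion center, and that some reports may be lost. Slepian-Wolf coding \cite{sw} minimizes the total rate, but it guarantees nothing once a report is missing. Xiao, Chen, Li, and Wang \cite{xclw} proposed to trade efficiency for robustness by splitting each observation into $K$ layers. Any $\alpha$ reports are required to determine the first $\alpha$ layers of the sensors that sent them. This problem is called distributed multilevel diversity coding (D-MLDC). The natural scheme bins each layer separately and concatenates the bin indices. It was shown in \cite{xclw} that this superposition scheme is optimal for $K\le3$, and for all $K$ when the source entropies are symmetric. The general case was left open.

When all sensors see the same data, D-MLDC becomes the symmetrical version of the multilevel diversity coding problem of Roche \cite{roche} and Yeung \cite{yeung}. For that version, superposition was proved optimal for three encoders in \cite{ryh} and for any number of encoders by Yeung and Zhang \cite{yz}; an explicit form of the rate region is given in \cite{gy}. Coding across layers is known to help when the decoding requirements are asymmetric \cite{yeung,mtd}. In D-MLDC the requirements are symmetric, and only the source distribution distinguishes the encoders. One might therefore expect either superposition or some refinement of it to solve the problem for all $K$.

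The purpose of this paper is to show that no such solution exists, and to locate exactly where the problem stops being solvable. For every fixed $K\ge4$, the minimum sum rate cannot be approximated by any algorithm. The bound $K\le3$ in \cite{xclw} is thus best possible for every method that yields a computable answer. We then classify all patterns of nonempty layers. For each pattern, either superposition is always optimal or the rate region is uncomputable. The positive half of this classification holds for every $K$ and contains the three-encoder theorem of \cite{xclw}.

Undecidability is known for network coding \cite{li}, for the almost entropic region \cite{yashfe}, and for linear information inequalities and index coding \cite{bag}. The theorem $\mathsf{MIP}^*=\mathsf{RE}$ \cite{mip} and its refinement \cite{bcv} have recently been used to prove that quantum capacity \cite{qcap} and Gaussian network capacity \cite{gcap} are uncomputable. Like \cite{gcap}, we start from an orthogonality problem for subspaces, which we obtain from the game graphs of \cite{mrv}; see also \cite{mss}. The difficulty specific to D-MLDC is that four encoders leave no room to wire an instance into the network. The whole instance must be carried by the source distribution, and the converse must cover all nonlinear codes. We show that the rate saved by coding across two layers is governed by the question of how informative two separately computed messages can be while remaining nearly independent. For weakly correlated Gaussian sources, this becomes a problem about two projections. A commutator identity then encodes an arbitrary graph in that problem.

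Section~\ref{sec:form} gives the definitions and the main results. Section~\ref{sec:outline} outlines the approach and carries out its coding part. The two theorems are proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}, and Section~\ref{sec:concl} concludes.

\emph{Notation:} We write $[i:j]$ for $\{i,\ldots,j\}$ and $X_V$ for $(X_k,k\in V)$, and we drop the braces around small index sets. Logarithms are natural. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $[A,B]=AB-BA$. Projections are orthogonal, and they are real unless stated otherwise. We put $P^\perp=I-P$.

\section{Problem Formulation and Main Results}
\label{sec:form}

\subsection{System Model}

We use the model of \cite{xclw}. A \emph{source} is an array $(U_{k,\alpha})_{k,\alpha\in[1:K]}$ of random variables with finite alphabets. Its \emph{layers} $U_{[1:K],\alpha}$, $\alpha\in[1:K]$, are mutually independent, while the dependence within a layer is arbitrary. The source is observed over $n$ i.i.d.\ time instants. Encoder $k$ maps $U^n_{k,[1:K]}$ to an index $S_k\in[1:M_k]$. For each nonempty $V\subseteq[1:K]$, decoder $V$ estimates $U^n_{V,[1:|V|]}$ from $S_V$.

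\subsection{Admissible Rate Region}

A tuple $(R_1,\ldots,R_K)$ is \emph{admissible} if, for every $\epsilon>0$, some code satisfies $\frac1n\log M_k\le R_k+\epsilon$ for all $k$ and has error probability at most $\epsilon$ at every decoder. The admissible tuples form the region $\mathcal R_K^*$. For $\mathbf w\in\mathbb R_+^K$, let
\[
R^*_{\mathbf w}\triangleq\inf\Big\{\sum_k w_kR_k:(R_1,\ldots,R_K)\in\mathcal R^*_K\Big\}.
\]
The minimum sum rate $R^*_{\rm sum}$ corresponds to $\mathbf w=(1,\ldots,1)$.

A source is \emph{rational} if all its probabilities are rational. A real-valued function of finitely described inputs is \emph{computable} if some algorithm, given an input and a rational $\tau>0$, returns its value to within $\tau$.

\subsection{Multilayer Slepian-Wolf Coding}

Let $\mathcal R_{K,\alpha}$ be the set of $(r_1,\ldots,r_K)$ such that
\begin{align}
\sum_{k\in V}r_k\ge H(U_{V,\alpha}|U_{V',\alpha})\label{eq:sw}
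\end{align}
for all disjoint $V,V'$ with $V\ne\emptyset$ and $|V|+|V'|=\alpha$. Random binning at such rates allows any $\alpha$ encoders to convey their components of layer $\alpha$. Hence the superposition region $\mathcal R_K\triangleq\mathcal R_{K,1}+\cdots+\mathcal R_{K,K}$ is contained in $\mathcal R_K^*$ \cite{xclw}.

\subsection{Main Results}

The first result concerns the sum rate.

\begin{theorem}
\label{th:sum}
Fix $K\ge4$. There is no algorithm that, given a rational source, returns $R^*_{\rm sum}$ to within an additive error of $1$.
\end{theorem}

The second result identifies the layers that cause this difficulty.

\begin{definition}[Separable Pattern]
A layer is \emph{active} if it has positive entropy. A source has \emph{pattern} $\mathcal L\subseteq[1:K]$ if all its active layers belong to $\mathcal L$. The pattern $\mathcal L$ is \emph{separable} if $\mathcal L\subseteq\{1,\alpha\}$ for some $\alpha$ or $\mathcal L\subseteq\{1,2,K\}$.
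\end{definition}

\begin{theorem}
\label{th:dich}
Fix $K$ and $\mathcal L\subseteq[1:K]$.

(1) If $\mathcal L$ is separable, then $\mathcal R_K^*=\mathcal R_K$ for every source with pattern $\mathcal L$.

(2) Otherwise there is a $\mathbf w\in\{0,1\}^K$ such that no algorithm, given a rational source with pattern $\mathcal L$, returns $R^*_{\mathbf w}$ to within an additive error of $1$.
\end{theorem}

Every pattern is separable exactly when $K\le3$, so Part (1) contains \cite[Theorem 1]{xclw}.

Theorem~\ref{th:sum} excludes every single-letter or finite-letter formula for $R^*_{\rm sum}$ whose auxiliary alphabets have computable sizes, since such a formula can be evaluated to any precision. It does not concern formulas with unbounded auxiliary alphabets. The obstruction lies in the converse, as the next statement shows.

\begin{corollary}
\label{cor:conv}
Fix $K\ge4$. No algorithm can list, for every rational source, a sequence of rational lower bounds on $R^*_{\rm sum}$ whose supremum is $R^*_{\rm sum}$.
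\end{corollary}

\section{Outline of the Approach}
\label{sec:outline}

The proof of Theorem~\ref{th:sum} and of Theorem~\ref{th:dich}(2) has three steps:
\begin{enumerate}
\item express the optimal rate of certain sources with two active layers through a two-encoder quantity $\Xi$;
\item show that $\Xi$ approximates the value of an optimization over pairs of projections when the source is a quantized Gaussian;
\item reduce the halting problem to the approximation of that value.
\end{enumerate}
This section contains the first step. The other two are in Section~\ref{sec:pf1}.

\subsection{Layerwise Inequality}

For a given code and $\alpha\in[0:K]$, define
\[
h_\alpha(V)\triangleq\frac1nH\big(S_V\,\big|\,U^n_{[1:K],[1:\alpha]}\big),\qquad
h_\alpha(V|V')\triangleq h_\alpha(V\cup V')-h_\alpha(V').
\]
Then $h_0(k)\le R_k+\epsilon$, and $h_\alpha=h_{\alpha-1}$ if layer $\alpha$ is inactive. The following inequality is the induction step in the proof of \cite[Lemma 4]{xclw}.

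\begin{lemma}
\label{lem:layer}
For disjoint $V,V'$ with $|V|+|V'|=\alpha$,
\begin{align}
h_{\alpha-1}(V|V')\ge H(U_{V,\alpha}|U_{V',\alpha})+h_\alpha(V|V')-\delta_\epsilon,\label{eq:layer}
\end{align}
where $\delta_\epsilon$ depends only on $\epsilon$ and the alphabets, and tends to zero with $\epsilon$.
\end{lemma}
\begin{IEEEproof}
Let $C=(S_{V'},U^n_{[1:K],[1:\alpha-1]})$. Fano's inequality at decoder $V\cup V'$ gives
\[
H(S_V|C)\ge H(U^n_{V,\alpha}|C)+H(S_V|C,U^n_{V,\alpha})-n\delta_\epsilon .
\]
The variable $C$ is a function of $U^n_{V',\alpha}$ and of layers other than $\alpha$. Since the layers are independent, the first term on the right is at least $nH(U_{V,\alpha}|U_{V',\alpha})$. The second is at least $nh_\alpha(V|V')$.
\end{IEEEproof}

\subsection{Cross-Layer Gain}

\begin{definition}[Cross-Layer Gain]
For a triple $(Y_1,Y_2,Z)$ with finite alphabets and distribution $p$, let
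\begin{align}
\Xi(p)\triangleq\sup\frac1n\big[I(W_1;Z^n)+I(W_2;Z^n)-I(W_1;W_2)\big].\label{eq:xi}
\end{align}
The supremum is over all $n$ and all finite-valued $W_1,W_2$ obtained by passing $Y_1^n$ and $Y_2^n$ through independent channels.
\end{definition}

The bracket in (\ref{eq:xi}) equals
\begin{align}
I(W_1,W_2;Z^n)-I(W_1;W_2|Z^n),\label{eq:xi2}
\end{align}
so $0\le\Xi(p)\le I(Y_1,Y_2;Z)$. Let $H_b$ denote the binary entropy function.

\begin{lemma}
\label{lem:xi}
(1) The supremum in (\ref{eq:xi}) is unchanged if each $W_i$ must be a function of $Y_i^n$.

(2) If $p$ and $p'$ are distributions of triples on the same alphabet $\mathcal O$, and $p'\ge(1-\zeta)p$ for some $\zeta\in(0,1)$, then
\[
\Xi(p')\le\Xi(p)+3\big(H_b(\zeta)+\zeta\log|\mathcal O|\big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:xi}.
\end{IEEEproof}

\subsection{Embedding in D-MLDC}

Let $(Y_1,Y_2,Z)$ have distribution $p$ on $\mathcal O$. Let $F$ and $F'$ be uniform on $\mathcal O$, and put $f=\log|\mathcal O|$. Identify the alphabet of $(Y_1,Y_2)$ with a cyclic group, and let $\kappa$ be uniform on that group. The variables $F$, $F'$, $\kappa$ and the triple are mutually independent. We define two sources with $K=4$ in Table~\ref{tab:src}. A dash denotes a constant, and layers that are not listed are inactive.

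\begin{table}[!htbp]
\caption{Two Sources with Four Encoders}
\label{tab:src}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Source & Layer & Encoder 1 & Encoder 2 & Encoder 3 & Encoder 4\\ \hline
I & 3 & $F$ & $F$ & $F'$ & $F'$\\
  & 4 & $Y_1$ & $Y_2$ & $Z$ & --\\ \hline
II & 2 & $F$ & $F$ & -- & $F$\\
  & 3 & $Y_1$ & $Y_2$ & $(Z,\kappa)$ & $(Y_1,Y_2)+\kappa$\\ \hline
\end{tabular}
\end{table}

\begin{lemma}
\label{lem:embed}
Sources I and II satisfy, respectively,
\begin{align}
R^*_{\rm sum}&=4f+H(Y_1,Y_2,Z)-\Xi(p),\label{eq:srcI}\\
R^*_{(1,1,0,0)}&=2f+H(Y_1,Y_2)-\Xi(p).\label{eq:srcII}
\end{align}
\end{lemma}

For Source I, superposition requires the sum rate $4f+H(Y_1,Y_2,Z)$, so $\Xi(p)$ is exactly the saving from coding across layers. To see how a saving arises, suppose that $F$, $F'$ and $Y_1=Z$ are single bits and $Y_2$ is constant. The four bits $F+Z$, $F$, $F'+Z$, $F'$ then serve every decoder, whereas superposition uses five.

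\begin{IEEEproof}[Proof of (\ref{eq:srcI})]
For the converse, write $h=h_3$. Given $(F^n,F'^n)$, the index $S_4$ is constant, and $S_1,S_2,S_3$ are functions of $Y_1^n,Y_2^n,Z^n$, respectively. Apply (\ref{eq:layer}) with $\alpha=3$ to $(V|V')=(1|34)$, $(2|34)$, $(3|12)$ and $(4|12)$. Adding the results gives
\begin{align*}
\sum_kR_k+4(\epsilon+\delta_\epsilon)&\ge4f+h(1|3)+h(2|3)+h(3|12)\\
&=4f+h(123)-\frac1n\big[I(S_1;S_3|F^n,F'^n)+I(S_2;S_3|F^n,F'^n)\\
&\hspace{1.5in}-I(S_1;S_2|F^n,F'^n)\big].
\end{align*}
Replacing $S_3$ by $Z^n$ can only increase the bracket, so the bracket is at most $n\Xi(p)$. Moreover, (\ref{eq:layer}) with $\alpha=4$ and $V=[1:4]$ gives $h(123)\ge H(Y_1,Y_2,Z)-\delta_\epsilon$. Now let $\epsilon\to0$.

For achievability, fix $n$ and functions $W_i$ of $Y_i^n$, and treat each block of length $n$ as one symbol. The four encoders first bin $(F^n,W_1)$, $(F^n,W_2)$, $(F'^n,Z^n)$ and $F'^n$ at the rates
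\[
nf+H(W_1|Z^n),\qquad nf+H(W_2|Z^n),\qquad nf+H(Z^n|W_1,W_2),\qquad nf .
\]
We verify (\ref{eq:sw}) with $\alpha=3$ for these four variables. Every set of three encoders consists of one of the pairs $\{1,2\}$, $\{3,4\}$ and one further encoder. If $V$ consists of the further encoder alone, (\ref{eq:sw}) holds with equality. Otherwise $V$ meets the pair. The variables $F^n,F'^n$ then contribute at most $(|V|-1)nf$ to the right side of (\ref{eq:sw}), and the rest contribute at most $H(Y_1^n,Y_2^n,Z^n)\le nf$. The left side is at least $|V|nf$. Thus any three encoders convey their binned variables.

Decoder $[1:4]$ now knows $(W_1,W_2,Z^n)$. Encoders 1 and 2 append Slepian-Wolf bins of $Y_1^n$ and $Y_2^n$ of total rate $H(Y_1^n,Y_2^n|W_1,W_2,Z^n)$. The sum rate per block is
\[
4nf+nH(Y_1,Y_2,Z)+H(W_1|Z^n)+H(W_2|Z^n)-H(W_1,W_2).
\]
The last three terms add up to the negative of the bracket in (\ref{eq:xi}). Lemma~\ref{lem:xi}(1) completes the proof.
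\end{IEEEproof}

\begin{IEEEproof}[Proof of (\ref{eq:srcII})]
For the converse, (\ref{eq:layer}) with $\alpha=2$ gives
\[
R_i+\epsilon+\delta_\epsilon\ge f+h_2(i|3)\ge f+\frac1nH(S_i|F^n,Z^n),\qquad i=1,2,
\]
where we used that $\kappa^n$ is independent of $(S_i,F^n,Z^n)$. Since $(Y_1,Y_2)+\kappa$ is independent of $(Y_1,Y_2)$, (\ref{eq:layer}) with $\alpha=3$ gives $h_2(12)\ge h_2(12|4)\ge H(Y_1,Y_2)-\delta_\epsilon$. Conditioning on $F^n$ in (\ref{eq:xi}) shows that
\[
H(S_1|F^n,Z^n)+H(S_2|F^n,Z^n)\ge nh_2(12)-n\Xi(p).
\]
These three inequalities prove the converse.

For achievability, encoders 3 and 4 send all that they observe. Encoder $i\in\{1,2\}$ bins $(F^n,W_i)$ at rate $nf+H(W_i|Z^n)$, where $W_i$ is a function of $Y_i^n$. Decoder $\{i,3\}$ recovers $F^n$. Decoder $\{1,2\}$ recovers $(F^n,W_1,W_2)$, because each rate is at least $nf$ and $H(W_1,W_2)\le nf$. The remaining pairs receive $F^n$ from encoder 4.

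Encoders 1 and 2 then append bins of total rate $H(Y_1^n,Y_2^n|W_1,W_2)$, so that decoder $\{1,2\}$ recovers $(Y_1^n,Y_2^n)$. Decoder $\{3,4\}$ recovers these sequences as well, and every set of three encoders contains $\{1,2\}$ or $\{3,4\}$. Adding the rates as before gives (\ref{eq:srcII}).
\end{IEEEproof}

The two active layers can be moved to other positions by adding encoders. Put $\alpha_0=3$ for Source I and $\alpha_0=2$ for Source II.

\begin{lemma}
\label{lem:pad}
Let $\alpha_0\le\alpha<\beta\le K-3+\alpha_0$. The source in question extends to a source with $K$ encoders and pattern $\{\alpha,\beta\}$ for which the corresponding formula of Lemma~\ref{lem:embed} holds, with weight zero on the added encoders. For Source I and $(\alpha,\beta)=(K-1,K)$, the formula holds for the sum rate of all $K$ encoders.
\end{lemma}
\begin{IEEEproof}
Move the lower active layer to position $\alpha$ and the upper one to position $\beta$. Add
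\begin{itemize}
\item $\alpha-\alpha_0$ encoders of type 0, which observe nothing;
\item $\beta-\alpha-1$ encoders of type 1, which observe the whole lower layer and nothing else;
\item $K-3+\alpha_0-\beta$ encoders of type 2, which observe both layers in full.
\end{itemize}
Let the added encoders send all that they observe. A set of $\alpha$ encoders contains either an encoder of type 1 or 2, or at least $\alpha_0$ original encoders. A set of $\beta$ encoders contains either an encoder of type 2 or at least $\alpha_0+1$ original encoders. Hence every code for the original source extends.

The converses above used only instances of (\ref{eq:layer}), and each of them remains available. For the lower layer, add all encoders of type 0 to $V'$. For the upper layer, add all encoders of types 0 and 1 to $V'$; their outputs are constant given the lower layer. No term of the inequalities changes.

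In the last case of the lemma, all added encoders have type 0 and need no rate.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:sum}}
\label{sec:pf1}

Throughout this section, a $d\times d$ matrix $M$ acts on $\mathbb R^d\otimes\mathbb R^n$ as $M\otimes I_n$. Its trace as a $d\times d$ matrix is written $\tr_dM$.

\subsection{Packing Problem}

Let $\Gamma$ be a graph on $[1:d]$ with edge set $\mathcal E$; loops are allowed. Define
\begin{align}
\omega(\Gamma)\triangleq\sup\frac1n\Big[\sum_{v}\tr P_v-4\sum_{\{u,v\}\in\mathcal E}\tr P_uP_v\Big],\label{eq:omega}
\end{align}
where the supremum is over all $n$ and all projections $P_1,\ldots,P_d$ on $\mathbb R^n$. This is a penalized form of the projective packing number used in \cite{mrv}.

\begin{lemma}
\label{lem:omega}
The function $\omega$ is not computable.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:omega}, where the lemma is deduced from $\mathsf{MIP}^*=\mathsf{RE}$.
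\end{IEEEproof}

\subsection{Two Projections}

Call a triple $(T,A_1,A_2)$ of rational symmetric $d\times d$ matrices \emph{regular} if $\|T-I\|\le\frac12$ and $A_1,A_2\succeq0$. For such a triple, define
\begin{align}
\nu(T,A_1,A_2)\triangleq\sup\Big\{\frac1n\big(\tr A_1P_1+\tr A_2P_2\big):P_1TP_2=0\Big\},\label{eq:nu}
\end{align}
where $n$ is arbitrary and $P_1,P_2$ are projections on $\mathbb R^d\otimes\mathbb R^n$.

For a projection $P$, let $\Pi_P$ be the projection onto the range of $TP$. If $P=QQ^{\sf T}$ with $Q^{\sf T}Q=I$, then
\begin{align}
\Pi_P=TQ(Q^{\sf T}T^2Q)^{-1}Q^{\sf T}T.\label{eq:Pi}
\end{align}
The constraint $PTP_2=0$ is equivalent to $P_2\preceq\Pi_P^\perp$. Since $A_2\succeq0$,
\begin{align}
\nu=\sup_{n,P}\frac1n\big(\tr A_1P+\tr A_2\Pi_P^\perp\big).\label{eq:nu2}
\end{align}

\begin{lemma}
\label{lem:nu}
Given $\Gamma$ and a rational $\tau>0$, one can compute a regular triple and a rational $\delta>0$ such that
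\[
\big|\nu(T,A_1,A_2)-\tr_dA_2-\delta\,\omega(\Gamma)\big|\le\delta\tau .
\]
Consequently, $\nu$ is not computable.
\end{lemma}
\begin{IEEEproof}
Let $N$ be the adjacency matrix of $\Gamma$ with the loops removed, and let $\deg v$ be the $v$th row sum of $N$. Let $L$ be diagonal, with $L_{vv}=1-2\deg v$ if $v$ has no loop and $L_{vv}=-3-2\deg v$ otherwise. For symmetric $X$ on $\mathbb R^d\otimes\mathbb R^n$, put
\[
\Phi(X)\triangleq\tr LX+\|[N,X]\|_F^2 .
\]
If $P$ is block diagonal with projections $P_1,\ldots,P_d$ as its blocks, then block $(u,v)$ of $[N,P]$ is $N_{uv}(P_v-P_u)$. It follows that $\Phi(P)$ equals the bracket in (\ref{eq:omega}).

\emph{Step 1: Forcing a block-diagonal structure.}
Let $\Lambda=\gamma\operatorname{diag}(1,\ldots,d)$ with $\gamma>0$. Let $P$ be any projection, let $P^\circ$ be its block-diagonal part, and put $t=\|P-P^\circ\|_F$. Then $\|[\Lambda,P]\|_F\ge\gamma t$. Since $P$ and $P^\circ$ have norm at most one,
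\[
|\Phi(P)-\Phi(P^\circ)|\le c_1\sqrt n\,t,\qquad c_1\triangleq\sqrt d\,\big(\|L\|+8\|N\|^2\big).
\]
The function $\Phi$ is convex, and $P^\circ$ is a convex combination of block-diagonal projections. Hence $\Phi(P^\circ)\le n\omega(\Gamma)$. Maximizing $c_1\sqrt n\,t-\gamma^2t^2$ over $t$, and noting that block-diagonal projections commute with $\Lambda$, we obtain
\begin{align}
\omega(\Gamma)\le\sup_{n,P}\frac1n\big(\Phi(P)-\|[\Lambda,P]\|_F^2\big)\le\omega(\Gamma)+\frac{c_1^2}{4\gamma^2}.\label{eq:block}
\end{align}

\emph{Step 2: Producing the commutators.}
Choose a rational $c\ge\|\Lambda+N\|+\|L\|$ and set
\[
\Delta=\Lambda-N,\qquad T=I+\delta\Delta,\qquad A_2=cI+\Lambda+N,\qquad A_1=A_2+\delta L,
\]
where $0<\delta\le1$ and $x\triangleq\delta\|\Delta\|\le\frac1{10}$. This triple is regular. The Neumann series gives
\[
\big\|(Q^{\sf T}T^2Q)^{-1}-I+2\delta Q^{\sf T}\Delta Q\big\|\le x^2+\frac{(2x+x^2)^2}{1-2x-x^2}\le7x^2 .
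\]
Substituting this into (\ref{eq:Pi}) yields
\begin{align}
\big\|\Pi_P-P-\delta(P^\perp\Delta P+P\Delta P^\perp)\big\|\le x^2+2x(2x+x^2)+7x^2(1+x)^2\le14x^2 .\label{eq:expand}
\end{align}
The first-order term satisfies
\begin{align}
\tr A_2(P^\perp\Delta P+P\Delta P^\perp)&=2\tr\big[(P^\perp(\Lambda+N)P)^{\sf T}P^\perp(\Lambda-N)P\big]\nonumber\\
&=2\|P^\perp\Lambda P\|_F^2-2\|P^\perp NP\|_F^2\nonumber\\
&=\|[\Lambda,P]\|_F^2-\|[N,P]\|_F^2 .\label{eq:comm}
\end{align}
By (\ref{eq:expand}) and (\ref{eq:comm}), the quantity $\tr A_1P+\tr A_2\Pi_P^\perp$ differs from
\[
n\tr_dA_2+\delta\big(\Phi(P)-\|[\Lambda,P]\|_F^2\big)
\]
by at most $14nd\,\delta^2\|\Delta\|^2\|A_2\|$. Choose a rational $\gamma$ with $c_1^2/(4\gamma^2)\le\tau/2$, and then a rational $\delta$ with $14d\delta\|\Delta\|^2\|A_2\|\le\tau/2$. The claim now follows from (\ref{eq:nu2}) and (\ref{eq:block}).
\end{IEEEproof}

\subsection{Gaussian Triples}

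Fix a regular triple, a rational $a\ge\max\{1,\|A_1\|,\|A_2\|\}$, and a rational $\eta\in(0,\frac14]$. Let $G_1,G_2,Z_1,Z_2$ be jointly Gaussian vectors in $\mathbb R^d$, each of them standard. Let $\E G_1G_2^{\sf T}=\eta T$, and let $(G_1,G_2)$, $Z_1$, $Z_2$ be mutually independent. Define
\[
Y_i=G_i+\eta^2A_i^{1/2}Z_i\quad(i=1,2),\qquad Z=(Z_1,Z_2).
\]
Quantize each coordinate of $Y_1$, $Y_2$ and $Z$ with a finite uniform scalar quantizer whose mean squared error is at most $\eta^8$. Denote the results by $\tilde Y_1,\tilde Y_2,\tilde Z$, and their distribution by $p_\eta$. The quantizer and the probabilities $p_\eta$ can be computed from the data. The covariance matrix of $(Y_1,Y_2,Z)$ is nonsingular, so $p_\eta$ has full support.

\begin{lemma}
\label{lem:gauss}
$\big|2\eta^{-4}\,\Xi(p_\eta)-\nu(T,A_1,A_2)\big|\le21a^2d\sqrt\eta$.
\end{lemma}

The proof uses three standard facts about a standard Gaussian vector $G$.
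\begin{enumerate}
\item[(G1)] For every $W$, we have $I(G;W)\ge\frac12\E\|\E[G|W]\|^2$. This follows from the maximum entropy property of the Gaussian distribution.
\item[(G2)] For a smooth, bounded, positive function $u$, the logarithmic Sobolev inequality \cite{gross} states that
\[
\E[u(G)\log u(G)]-\E u(G)\log\E u(G)\le\tfrac12\E\big[\|\nabla u(G)\|^2/u(G)\big].
\]
\item[(G3)] Let $G'$ be standard and jointly Gaussian with $G$, with $\|\E GG'^{\sf T}\|\le\rho$. If $u(G)$ is orthogonal to all affine functions of $G$, then
\[
|\E u(G)v(G')|\le\rho^2\big(\E u(G)^2\,\E v(G')^2\big)^{1/2}
\]
for every $v$. To see this, diagonalize the cross-covariance and expand in Hermite polynomials. Only degrees two and higher contribute.
\end{enumerate}
Below, each variable stands for its block of length $n$, and $D=nd$.

\begin{IEEEproof}[Proof of the Upper Bound]
Consider $W_1,W_2$ for which the bracket in (\ref{eq:xi}) is nonnegative. We may regard $W_i$ as the output of a channel with input $Y_i$. Replacing $\tilde Z$ by $Z$ can only increase the bracket. By (\ref{eq:xi2}), and because the covariance matrix of $(G_1,G_2)$ is at least $\frac12I$,
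\begin{align}
I(W_1;W_2|Z)\le I(Y_1,Y_2;Z)\le2a\eta^4D.\label{eq:nearind}
\end{align}
Define
\[
\hat G_i=\E[G_i|W_i,Z],\qquad B_i=\E[\hat G_i\hat G_i^{\sf T}|Z].
\]
Thus $B_i$ is a function of $Z$ with $0\preceq B_i\preceq I$.

\emph{Step 1: The information about $Z$.}
Let $u_w(z)=\Pr\{W_i=w|Z=z\}$, which depends only on $z_i$. Differentiating the Gaussian density of $Y_i$ given $Z$ shows that
\[
\nabla_{z_i}\log u_w(z)=\eta^2A_i^{1/2}\,\E[G_i|W_i=w,Z=z].
\]
Apply (G2) to each $u_w$ and sum over $w$. This gives
\begin{align}
I(W_i;Z)\le\frac{\eta^4}2\,\E\tr A_iB_i .\label{eq:lsi}
\end{align}

\emph{Step 2: Near independence implies near orthogonality.}
In this step we condition on $Z=z$. The law of $(G_1,G_2)$ is unchanged, and $W_1,W_2$ are outputs of independent channels with inputs $G_1,G_2$. Let $C=\E\hat G_1\hat G_2^{\sf T}$.

Draw $G_1'$ from the conditional law of $G_1$ given $W_1$, using fresh randomness. Then $G_1'$ is standard Gaussian and $\E[G_1'|W_2]=\E[\hat G_1|W_2]$. Data processing and (G1) give
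\begin{align}
2I(W_1;W_2|Z=z)\ge\E\big\|\E[\hat G_1|W_2]\big\|^2\ge\|C\|_F^2 .\label{eq:C1}
\end{align}
The last step holds row by row, since $\hat G_2$ is a function of $W_2$ whose covariance matrix is at most $I$.

Next, $\E\hat G_iG_i^{\sf T}=B_i$. Therefore $\E[\hat G_i|G_i]=B_iG_i+u_i(G_i)$, where each coordinate of $u_i$ is orthogonal to the affine functions and $\E u_iu_i^{\sf T}\preceq I$. Since the two channels are independent,
\[
C=\eta B_1TB_2+\E u_1(G_1)u_2(G_2)^{\sf T}.
\]
By (G3), the last matrix has operator norm at most $(\frac32\eta)^2$, and so Frobenius norm at most $\frac94\eta^2\sqrt D$. We now average over $z$ and use (\ref{eq:nearind}), (\ref{eq:C1}) and Jensen's inequality to obtain
\begin{align}
\E\|B_1TB_2\|_F\le\big(2\sqrt a+\tfrac94\big)\eta\sqrt D\le5a\eta\sqrt D.\label{eq:orth}
\end{align}

\emph{Step 3: Rounding to projections.}
Let $P$ be the spectral projection of $B_1$ for the eigenvalues above $\sqrt\eta$. Then
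\[
B_1\preceq P+\sqrt\eta\,I,\qquad\|PTB_2\|_F\le\eta^{-1/2}\|B_1TB_2\|_F .
\]
The singular values of $TQ$ in (\ref{eq:Pi}) are at least $\frac12$, so $\|\Pi_PB_2\|_F\le2\|PTB_2\|_F$. Write
\[
B_2=\Pi_P^\perp B_2\Pi_P^\perp+\Pi_PB_2+\Pi_P^\perp B_2\Pi_P .
\]
The first term is at most $\Pi_P^\perp$. Hence (\ref{eq:nu2}) gives
\[
\tr A_1B_1+\tr A_2B_2\le n\nu+aD\sqrt\eta+4a\sqrt{D/\eta}\;\|B_1TB_2\|_F .
\]
By (\ref{eq:orth}), the expectation of the right side is at most $n\nu+21a^2D\sqrt\eta$. Together with (\ref{eq:lsi}) and $I(W_1;W_2)\ge0$, this proves the upper bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the Lower Bound]
Let $P_1TP_2=0$. With fresh independent standard Gaussian vectors $E_1,E_2$, set
\[
W_i=P_i\tilde Y_i+\eta E_i,\qquad W_i^0=P_iY_i+\eta E_i .
\]
Real-valued $W_i$ may be used in (\ref{eq:xi}), because the mutual informations are approached by finite quantizations.

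The vectors $W_1^0$ and $W_2^0$ are independent, since their cross-covariance is $\eta P_1TP_2=0$. Thus $I(W_1;W_2)$ is at most the relative entropy of the law of $(W_1,W_2)$ with respect to that of $(W_1^0,W_2^0)$. By the convexity of relative entropy,
\begin{align}
I(W_1;W_2)\le\frac{\E\|\tilde Y_1-Y_1\|^2+\E\|\tilde Y_2-Y_2\|^2}{2\eta^2}\le\eta^6D.\label{eq:lb1}
\end{align}

Put $\hat Z_i=\eta^2A_i^{1/2}W_i$. By (G1),
\[
I(W_i;Z)\ge\tfrac12\E\|\E[Z_i|W_i]\|^2\ge\E\langle Z_i,\hat Z_i\rangle-\tfrac12\E\|\hat Z_i\|^2 .
\]
The quantization error has $L^2$ norm at most $\eta^4\sqrt D$. Also, $W_i-P_iG_i$ has $L^2$ norm at most $\frac32\eta\sqrt{aD}$. Therefore
\[
\E\langle Z_i,\hat Z_i\rangle\ge\eta^4\tr A_iP_i-\sqrt a\,\eta^6D,\qquad
\E\|\hat Z_i\|^2\le\eta^4\big(\tr A_iP_i+4a^2\eta D\big).
\]
Given $Z$, the vector $Y_i$ is Gaussian with mean $\eta^2A_i^{1/2}Z_i$ and covariance $I$. Comparing this law with the one obtained by substituting $\tilde Z$ for $Z$ gives
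\[
I(W_i;Z)-I(W_i;\tilde Z)\le I(Y_i;Z|\tilde Z)\le\tfrac12a\eta^{12}D.
\]
These bounds show that $2\eta^{-4}I(W_i;\tilde Z)\ge\tr A_iP_i-5a^2\eta D$. Combining this with (\ref{eq:lb1}) and taking the supremum in (\ref{eq:nu}), we get $2\eta^{-4}\Xi(p_\eta)\ge\nu-11a^2d\eta$.
\end{IEEEproof}

\subsection{Completion of the Proof}

\begin{lemma}
\label{lem:main}
The function $\Xi$ is not computable on rational distributions.
\end{lemma}
\begin{IEEEproof}
Suppose that it is. The probabilities $p_\eta$ are positive and computable. For any rational $\zeta\in(0,1)$, we can therefore find a rational distribution $p'$ with $p'\ge(1-\zeta)p_\eta$ and $p_\eta\ge(1-\zeta)p'$. By Lemma~\ref{lem:xi}(2), we can then compute $\Xi(p_\eta)$ to any precision. Taking $\eta$ small in Lemma~\ref{lem:gauss}, we can compute $\nu$ to any precision. This contradicts Lemma~\ref{lem:nu}.
\end{IEEEproof}

Replacing a source by $m$ independent copies of itself preserves its pattern and multiplies $R^*_{\mathbf w}$ by $m$. An algorithm with additive error $1$ would therefore make $R^*_{\rm sum}$ computable. Apply it to Source I, extended by Lemma~\ref{lem:pad} with $(\alpha,\beta)=(K-1,K)$. This source is rational whenever $p$ is, so (\ref{eq:srcI}) would make $\Xi$ computable. Lemma~\ref{lem:main} rules this out, and Theorem~\ref{th:sum} follows.

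To obtain Corollary~\ref{cor:conv}, note that enumerating all $n$ and all functions $W_1,W_2$ in (\ref{eq:xi}) produces lower bounds that converge to $\Xi(p)$. By (\ref{eq:srcI}), an algorithm as in the corollary would produce upper bounds that converge to $\Xi(p)$. Running both would compute $\Xi(p)$.

\section{Proof of Theorem~\ref{th:dich}}
\label{sec:pf2}

\subsection{Separable Patterns}

Let $(R_1,\ldots,R_K)$ be admissible, and take a sequence of codes with $\epsilon\to0$. The numbers $h_\alpha(V)$ are bounded, so they converge along a subsequence. We keep the name $h_\alpha$ for the limits. They are nondecreasing and submodular, vanish at $\emptyset$, and satisfy (\ref{eq:layer}) with $\delta_\epsilon=0$.

Put $R_k'=R_k-H(U_{k,1})$. Taking $\alpha=1$ in (\ref{eq:layer}) gives $R_k'\ge h_1(k)\ge0$. Suppose that $\alpha\ge2$ and that layers $2,\ldots,\alpha-1$ are inactive. Then, for disjoint $V,V'$ with $|V|+|V'|=\alpha$,
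\begin{align}
\sum_{k\in V}R_k'\ge h_1(V|V')\ge H(U_{V,\alpha}|U_{V',\alpha})+h_\alpha(V|V').\label{eq:first}
\end{align}
Each region $\mathcal R_{K,\alpha}$ is closed under increasing the rates, and it contains the origin if layer $\alpha$ is inactive. So (\ref{eq:first}) settles the patterns contained in $\{1,\alpha\}$.

It remains to treat the pattern $\{1,2,K\}$ with $K\ge3$. Write $h=h_2=h_{K-1}$, and for $i\ne j$ put
\[
I_{ij}=I(U_{i,2};U_{j,2}),\qquad J_{ij}=h(i)+h(j)-h(ij).
\]
Define
\[
s_k=\max\{0,\;H(U_{k,2})+h(k)-R_k'\}.
\]
We claim that
\begin{align}
s_i+s_j\le I_{ij}+J_{ij},\qquad i\ne j.\label{eq:s}
\end{align}
If $s_i$ and $s_j$ are both positive, this is (\ref{eq:first}) with $\alpha=2$ and $V=\{i,j\}$. If only $s_i$ is positive, it is (\ref{eq:first}) with $V=\{i\}$ and $V'=\{j\}$. If both vanish, it is trivial.

We now divide the amounts $s_k$ between layers $2$ and $K$. Choose $(a_1,\ldots,a_K)$ to maximize $\sum_ka_k$ subject to $0\le a_k\le s_k$ and $a_i+a_j\le I_{ij}$ for all $i\ne j$. Let $b_k=s_k-a_k$, and set
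\[
r_{k,2}=H(U_{k,2})-a_k,\qquad r_{k,K}=h(k)-b_k .
\]
Then $R_k'\ge r_{k,2}+r_{k,K}$. The constraints on the $a_k$ imply that $(r_{k,2})_k\in\mathcal R_{K,2}$. By (\ref{eq:layer}) with $\alpha=K$, we have $h(V|V^c)\ge H(U_{V,K}|U_{V^c,K})$, where $V^c=[1:K]\setminus V$. To prove $(r_{k,K})_k\in\mathcal R_{K,K}$, it therefore suffices to show that
\begin{align}
\sum_{k\in V}b_k\le\sum_{k\in V}h(k)-h(V|V^c)\qquad\text{for all }V.\label{eq:goal}
\end{align}

Form a graph on $[1:K]$ by joining $i$ and $j$ when $b_i+b_j\le J_{ij}$. If $b_i>0$, then $a_i<s_i$, so maximality forces $a_i+a_j=I_{ij}$ for some $j$. By (\ref{eq:s}), this $j$ is a neighbor of $i$. Thus $b_k=0$ at every isolated vertex.

Choose an inclusion-minimal set of edges that covers all other vertices. Each chosen edge has an endpoint that lies on no other chosen edge, so the chosen edges form disjoint stars. In a star with one edge, call either endpoint the center.

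Order the vertices by placing $V^c$ first, then the centers in $V$, and then the rest of $V$. The right side of (\ref{eq:goal}) equals $\sum_{k\in V}g_k$, where
\[
g_k=h(k)-h(k\,|\,\text{vertices before }k).
\]
Submodularity gives $g_k\ge0$, and $g_k\ge J_{jk}$ whenever $j$ precedes $k$. Consider a star with center $c$.

\emph{(Case 1)} Some leaf lies in $V$. Every leaf $l\in V$ comes after $c$, so $g_l\ge J_{cl}\ge b_l+b_c$.

\emph{(Case 2)} No leaf lies in $V$. If $c\in V$, then $c$ comes after any leaf $l$, so $g_c\ge J_{cl}\ge b_c$.

In both cases, the sum of $g_k$ over the vertices of the star that lie in $V$ is at least the corresponding sum of $b_k$. Adding over the stars proves (\ref{eq:goal}), and with it Part (1).

\subsection{Nonseparable Patterns}

If $\mathcal L$ is not separable, then $\mathcal L\setminus\{1\}$ has at least two elements and differs from $\{2,K\}$. Its two smallest elements $\alpha<\beta$ therefore satisfy $\alpha\ge3$, or else $\alpha=2$ and $\beta\le K-1$. Lemma~\ref{lem:pad} applies to Source I in the first case and to Source II in the second.

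Let $\mathbf w$ be the indicator vector of $[1:4]$ in the first case and of $\{1,2\}$ in the second. Then $R^*_{\mathbf w}+\Xi(p)$ is a computable function of the rational distribution $p$. Lemma~\ref{lem:main} and the scaling argument that follows it prove Part (2).

\section{Conclusion}
\label{sec:concl}

For every number of encoders and every pattern of active layers, D-MLDC is either always solved by multilayer Slepian-Wolf coding or has an uncomputable rate region. The second alternative first occurs with four encoders, where it already applies to the sum rate. The sources used in the proof have large alphabets, and the theorems concern algorithms that must handle all sources. We have not determined whether the region is computable for binary components, or whether a single rational source can have an uncomputable minimum sum rate.

\appendices

\section{Proof of Lemma~\ref{lem:xi}}
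\label{app:xi}

\begin{IEEEproof}[Proof of Part (1)]
We use the strong functional representation lemma \cite{sfrl}. It states that any finite-valued $W$ correlated with $Y$ can be realized as a function of $(Y,\Omega)$, with $\Omega$ independent of $Y$, so that
\[
H(W|\Omega)\le I(Y;W)+\log_2\big(I(Y;W)+1\big)+4,
\]
where information is measured in bits.

Given a pair of channels, use each of them $m$ times independently. Write $Y_i,Z,W_i$ for the resulting blocks. Apply the lemma to $(Y_1,W_1)$ and $(Y_2,W_2)$ with independent $\Omega_1,\Omega_2$, and put $\Omega=(\Omega_1,\Omega_2)$. Since $\Omega$ is independent of the sources,
\[
I(W_i;Z|\Omega)\ge I(W_i;Z),\qquad H(W_1,W_2|\Omega)\ge I(Y_1,Y_2;W_1,W_2).
\]
Hence
\begin{align*}
I(W_1;W_2|\Omega)&\le I(Y_1;W_1)+I(Y_2;W_2)-I(Y_1,Y_2;W_1,W_2)+O(\log m)\\
&=I(W_1;W_2)+O(\log m).
\end{align*}
Some value of $\Omega$ thus gives deterministic maps that lose at most $O(\log m)$ in the bracket of (\ref{eq:xi}). Divide by $mn$ and let $m\to\infty$.
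\end{IEEEproof}

\begin{IEEEproof}[Proof of Part (2)]
Write $p'=(1-\zeta)p+\zeta p''$. Let $(Y_1,Y_2,Z)$ have distribution $p$. Independently, let $C$ equal a special symbol $*$ with probability $1-\zeta$, and let it be a sample from $p''$ otherwise. Define $(Y_1',Y_2',Z')$ to be $(Y_1,Y_2,Z)$ if $C=*$, and to be $C$ otherwise. This triple has distribution $p'$.

If $W_i$ is generated from $Y_i'^n$, then, given $C^n$, it is generated from $Y_i^n$. Moreover,
\[
I(W_i;Z'^n)\le I(W_i;Z^n|C^n)+nH(C),\qquad I(W_1;W_2)\ge I(W_1;W_2|C^n)-nH(C).
\]
Thus $\Xi(p')\le\Xi(p)+3H(C)$, and $H(C)\le H_b(\zeta)+\zeta\log|\mathcal O|$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:omega}}
\label{app:omega}

A \emph{game} consists of a finite question set $\mathcal X$, an answer set $[1:m_x]$ for each $x\in\mathcal X$, a rational distribution $\mu$ on $\mathcal X^2$, and a list of losing quadruples $(x,y,a,b)$. A \emph{synchronous strategy} consists of complex projections $Q_{xa}$ on some $\mathbb C^n$ with $\sum_aQ_{xa}=I$ for every $x$. Its losing probability is
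\[
\sum_{(x,y,a,b)\text{ losing}}\mu(x,y)\,\frac1n\tr Q_{xa}Q_{yb}.
\]
We use $\mathsf{MIP}^*=\mathsf{RE}$ \cite{mip} in the following form, which is contained in \cite[Theorem 1.1]{bcv}.

\emph{There is an algorithm that maps each Turing machine to a game with the following properties. If the machine halts, some synchronous strategy has losing probability $0$. If it does not halt, every synchronous strategy has losing probability at least $\frac12$.}

Given such a game, let $m=\max_xm_x$, and let $\Gamma$ have the vertices $(x,a)$. Join $(x,a)$ to $(x,a')$ whenever $a\ne a'$. Also join $(x,a)$ to $(y,b)$ whenever $\mu(x,y)>0$ and $(x,y,a,b)$ is losing. We show that $\omega(\Gamma)\ge|\mathcal X|$ if the machine halts, and that $\omega(\Gamma)\le|\mathcal X|-1/(98m^5)$ otherwise. An algorithm for $\omega$ would then decide the halting problem.

Suppose that the machine halts. A strategy with losing probability $0$ has $\tr Q_uQ_v=0$ on every edge. Regard $\mathbb C^n$ as $\mathbb R^{2n}$, which preserves these normalized traces. The value in (\ref{eq:omega}) is then $|\mathcal X|$.

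Suppose now that the machine does not halt. Take any projections $P_{xa}$ on $\mathbb R^n$, and write the bracket in (\ref{eq:omega}) as $(|\mathcal X|-\xi)n$. Put
\[
M_x=\sum_aP_{xa},\qquad o_x=\sum_{a<a'}\tr P_{xa}P_{xa'},\qquad o=\sum_{\{u,v\}\in\mathcal E}\tr P_uP_v .
\]
We have $\|I-M_x\|_F^2=n-\tr M_x+2o_x$ and $\sum_xo_x\le o$. Therefore
\[
\xi n=\sum_x(n-\tr M_x)+4o\ge\sum_x\|I-M_x\|_F^2+2o .
\]
In particular, $\xi\ge0$, $2o\le\xi n$, and $n-\tr M_x\le\xi n$ for every $x$.

Let $H_x=\sum_aaP_{xa}$. Assign each eigenvalue of $H_x$ to a nearest element of $[1:m_x]$, and let $Q_{xa}$ be the spectral projection for the eigenvalues assigned to $a$. These projections form a synchronous strategy. The eigenvalues not assigned to $a$ are at distance at least $\frac12$ from $a$, so
\[
\|Q_{xa}^\perp P_{xa}\|_F^2\le4\|(H_x-aI)P_{xa}\|_F^2
=4\Big\|\sum_{b\ne a}bP_{xb}P_{xa}\Big\|_F^2
\le4m^3\sum_{b\ne a}\tr P_{xa}P_{xb}.
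\]
For projections $P$ and $Q$, we have $\|Q-P\|_F^2=\tr Q-\tr P+2\|Q^\perp P\|_F^2$. Summing over $a$ gives
\[
\sum_a\|Q_{xa}-P_{xa}\|_F^2\le n-\tr M_x+16m^3o_x\le9m^3\xi n .
\]
Hence, on every edge $\{u,v\}$,
\[
\|Q_uQ_v\|_F\le\|P_uP_v\|_F+\|Q_u-P_u\|_F+\|Q_v-P_v\|_F\le7\sqrt{m^3\xi n}.
\]
Each question pair has at most $m^2$ losing answer pairs, so the losing probability is at most $49m^5\xi$. It is also at least $\frac12$, which gives $\xi\ge1/(98m^5)$.

\end{document}
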